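\documentclass[aip,jmp,preprint]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathsf E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\Large Composite condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} \noindent
Mixtures of lattice bosons are expected to have phases in which certain
combinations of particles and holes condense, whereas none of the
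constituents does. In this article such phases are established for quantum
rotor (Josephson) models with $K$ species, in which only single particles
tunnel. The charges exhibiting off-diagonal long range order always form a
subgroup of $\ZZ^K$. It is shown that every subgroup occurs, in the ground
state in dimensions $d \geq 2$ and at low temperatures if $d \geq 3$. The
correlations of all other charges decay exponentially. In particular, the
counterflow superfluid and the paired superfluid exist in models with
two-body on-site interactions. In these cases the transition to the Mott
insulator is located, up to constant factors, at the superexchange energy
$t^2/U$. The proof combines correlation inequalities with a spectral
estimate for two sites and with a reconstruction argument on the Nishimori
line.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
We determine in this article which combinations of bosons can condense in
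a Josephson array. The criterion of Penrose and Onsager \cite{PeOn} detects
condensation in the one-particle density matrix. Yang \cite{Ya} pointed out
that off-diagonal long range order may instead set in at a higher density
matrix, thereby singling out a ``basic group'' of particles. Whether
interacting bosons can condense in pairs without condensing individually
has been discussed for a long time \cite{VaBu,NoSJ}.

\medskip
For two species on a lattice there are definite predictions
\cite{KuSv,AlHoDeLu,KuPrSv}. Let $t$ be the tunnelling energy and let
$U \gg t$ be the strength of the interaction between the species. Single
particles then cannot propagate. But a pair, in case of attraction, or a
particle together with a hole of the other species, in case of repulsion,
can move by a virtual process of energy $t^2/U$. If this energy dominates
the remaining interactions, one expects a \textit{paired superfluid},
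respectively a \textit{counterflow superfluid}. The latter phase has been
observed in an optical lattice \cite{Zh}, and variants with more species
have been proposed \cite{BlSyBa}.

\medskip
To our knowledge, the existence of these phases has not been proved in any
short range boson model in which only single particles tunnel. Long range
order of the elementary fields of quantum rotors is well known
\cite{PaKh,KlPe}. Pair order has been established in mean field models
\cite{PuZa}, and in lattice models containing a coupling between the
composite order parameters themselves \cite{Pf,TaTaId,Le}. For fermions,
order generated by second order hopping was recently obtained in the
half-filled Hubbard model \cite{Hub}. The difficulty in the present setting
is that the composite field does not appear in the Hamiltonian. Hence the
usual infrared bounds do not apply to it. Nor is there a gap on which a
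perturbative expansion could rely.

\medskip
We solve the problem for quantum rotors, the standard description of
Josephson arrays and of Bose-Hubbard models at large integer filling
\cite{FiWeGrFi}. We treat any number of species and composites of any
size. The proof of long range order uses the strategy of Garban and
Spencer \cite{GaSp} for classical spins. It compares the system, by an
inequality of Messager, Miracle-Sol\'e and Pfister \cite{MeMiPf}, with a
statistical reconstruction problem \cite{AbMaMoSlSr}. Applied to individual
tunnelling events this comparison is of no use, since the elementary phases
are disordered. We apply it instead to the full propagator of two sites
over a long time. That propagator transmits the composite phases almost
perfectly, although it loses all the others.

\medskip
Section 2 contains the models and the main theorem. In Sect.\ 3 we derive
the correlation inequalities and show that the condensed charges form a
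group. Section 4 deals with the absence of condensation and Sect.\ 5 with
its presence. The article ends with some remarks on the scope of the
results. The random paths entering the proof are constructed in an
appendix.

\section{Condensed charges}

\noindent
Let $d \geq 2$ and $\Lambda = (\ZZ / 2\ell\ZZ)^d$ with $\ell \geq 2$. The
graph distance on $\Lambda$ is denoted by $|x-y|$. Each site carries the
Hilbert space $L^2(\TT^K) \simeq \ell^2(\ZZ^K)$, where
$\TT = \RR/2\pi\ZZ$. All Haar measures are normalized. The phases are
$\theta_x \in \TT^K$, and $n_x = -i\partial/\partial\theta_x \in \ZZ^K$
counts the particles of the $K$ species relative to the background filling.
The operator $e^{i q\cdot\theta_x}$ adds the \textit{charge} $q \in \ZZ^K$
at $x$. We write $\delta_1, \dots, \delta_K$ for the standard basis of
$\ZZ^K$ and $|q|$, $|q|_1$, $|q|_\infty$ for the usual norms.

\medskip \noindent
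\textbf{Definition:} \ Let $L \subset \ZZ^K$ be a subgroup. An $L$-periodic
even function $V : \ZZ^K \to [0,\infty)$ is a \textit{binding function} for
$L$ if
\begin{itemize}
\item[(a)] $V = 0$ on $L$ and $V \geq 1$ outside $L$,
\item[(b)] $e^{-sV}$ is a positive definite function on $\ZZ^K$ for every
$s>0$,
\item[(c)] $\sum_{n \in \ZZ^K/L} e^{-V(n)} < \infty$.
\end{itemize}

\noindent
\textbf{Remark:} \ Every subgroup has a binding function. Let $P$ be the
orthogonal projection of $\RR^K$ onto the complement of the span of $L$.
Then $P\ZZ^K$ is discrete, and $\ZZ^K/L \to P\ZZ^K$ has a finite kernel.
Since the indicator function $1_L$ is positive definite, one can take
$V(n) = |Pn|^2 + 1 - 1_L(n)$. If $\ZZ^K/L$ is torsion free, a large multiple
of $|Pn|^2$ will do, which is an ordinary two-body interaction.

\medskip
Given $t,u,U>0$, we consider the Hamiltonians
\be \label{e.H}
H = \sum_{x \in \Lambda} \varepsilon(n_x)
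 - t \sum_{\langle xy \rangle} \sum_{\alpha=1}^K
   \cos(\theta_{x\alpha} - \theta_{y\alpha}) \, , \qquad
\varepsilon(n) \doteq u |n|^2 + U \, V(n) \, ,
\ee
where the second sum runs over nearest neighbor bonds. The particle number
of each species is conserved. Let $\omega_\beta$ be the Gibbs state at
inverse temperature $\beta$. The ground state $\omega_\infty$ is unique by
the Perron-Frobenius theorem, and it is the limit of $\omega_\beta$ for
fixed $\Lambda$. We put
\be
G_q(x,y) \doteq \omega_\beta\big(e^{i q \cdot (\theta_x - \theta_y)}\big)
\, , \quad q \in \ZZ^K \, .
\ee
For $q = \delta_\alpha$ this is the one-particle density matrix of species
$\alpha$. In general it is the density matrix of the composite with
charge $q$.

\medskip \noindent
\textbf{Definition:} \ For given $t,u,U,\beta$, a charge $q$ is
\textit{condensed} if $\inf_\Lambda \min_{x,y \in \Lambda} G_q(x,y) > 0$.

\medskip
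In that case the matrix $G_q$ has an eigenvalue of order $|\Lambda|$. If
$G_q$ decays exponentially, all of its eigenvalues are bounded uniformly in
$\Lambda$.

\medskip
For $L \neq \{0\}$, let $\kappa$ be the least integer such that the finite
set $\cG \doteq \{ q \in L : 0 < |q|_1 \leq \kappa \}$ generates $L$. We
put $\iota = 1$ if $L$ contains one of the vectors $\delta_\alpha$, and
$\iota = 2$ otherwise. The relevant energy scale is
\be
\Theta \doteq U \, (t/U)^{2\kappa - \iota} \, .
\ee
Throughout, $c$ and $C$ denote positive constants which depend only on
$d$, $K$, $L$ and $V$. Their values may change from line to line.

\begin{theorem} \label{t.main}
Let $d \geq 2$, let $L \subset \ZZ^K$ be a subgroup, and let $V$ be a
binding function for $L$. There are constants $c, C$ such that the
following statements hold for $0 < t \leq cU$.
\begin{itemize}
\item[(i)] If $u>0$ and $C/U \leq \beta \leq \infty$, then for all $\Lambda$
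\be
0 \leq G_q(x,y) \leq e^{-|x-y|} \, , \quad q \notin L \, .
\ee
\item[(ii)] Let $L \neq \{0\}$ and $0 < u \leq c \, \Theta$. Assume that
$\beta = \infty$, or that $d \geq 3$ and $\beta \geq C/\Theta$. Then every
$q \in L$ is condensed. Moreover, for all $\Lambda$ and $x,y \in \Lambda$,
\be
G_q(x,y) \geq 1/2 \, , \quad q \in \cG \, .
\ee
\item[(iii)] If $L$ contains none of the vectors $\delta_\alpha$ and
$u \geq C t^2/U$, then $H$ has a spectral gap, uniformly in $\Lambda$, and
no charge $q \neq 0$ is condensed in the ground state.
\end{itemize}
\end{theorem}

Under the hypotheses of part (ii), the set of condensed charges is thus
exactly $L$. The group $\{0\}$ is covered by part (i). We will see in
Proposition~\ref{p.group} that the condensed charges form a subgroup for
all values of the parameters. So the possible patterns of condensation in
the models \eqref{e.H} are precisely the subgroups of $\ZZ^K$.

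\medskip
The cases of primary physical interest are listed in the following table.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
phase & $K$ & $V(n)$ & generators of $L$ \\ \hline
counterflow superfluid & $2$ & $(n_1+n_2)^2$ & $\delta_1 - \delta_2$ \\
paired superfluid & $2$ & $(n_1-n_2)^2$ & $\delta_1 + \delta_2$ \\
Borromean counterflow & $\geq 3$ & $(n_1 + \dots + n_K)^2$
   & $\delta_\alpha - \delta_{\alpha'}$ \\
pair condensate, one species & $1$ & $(1 - \cos \pi n)/2$ & $2$
\end{tabular}
\end{center}
In all of them $\kappa = \iota = 2$, hence $\Theta = t^2/U$, and the
thresholds in parts (ii) and (iii) match.

\begin{corollary}
In each of these four models, with $d \geq 2$ and $t \leq cU$, the
one-particle density matrices of the ground state decay exponentially for
all $u>0$. The ground state is a composite condensate if $u \leq c\,t^2/U$,
and it is a gapped insulator if $u \geq C\,t^2/U$. For $d \geq 3$ and
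$u \leq c\,t^2/U$ the composite condensate persists at all temperatures
$1/\beta \leq c\,t^2/U$.
\end{corollary}

\section{Correlation inequalities}

\noindent
By property (b), the operator $e^{-s\varepsilon(n)}$ acts by convolution
with a smooth, strictly positive, even probability density
\be
p_s(\theta) = \sum_{n \in \ZZ^K} e^{-s\varepsilon(n)} e^{i n \cdot \theta}
\, .
\ee
These densities are the transition functions of a L\'evy process on
$\TT^K$. We use the corresponding Feynman-Kac formula, in which the paths
have the additional weight
$\exp\big(t \int ds \sum \cos(\theta_{x\alpha}(s) - \theta_{y\alpha}(s))\big)$.
Replacing the time integral by Riemann sums gives the Trotter
approximations. They converge by dominated convergence, also if the end
points of the paths are fixed.

\medskip
The inequalities needed here rest on Ginibre's duplication of variables
\cite{Gi}. We formulate them for a class of weights which is stable under
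integration.

\medskip \noindent
\textbf{Definition:} \ A continuous function $w>0$ on a torus $\TT^j$ is
\textit{ferromagnetic} if $(a,b) \mapsto w(a-b)\,w(a+b)$ is a positive
semidefinite kernel on $\RR^j \times \RR^j$.

\medskip
Such functions are even. Sums, products, exponentials and limits of
positive semidefinite kernels are positive semidefinite. So the class is
stable under products, under linear substitutions with integer
coefficients, and under pointwise limits which are continuous and strictly
positive. The map $(a,b) \mapsto (a-b,a+b)$ is a surjective endomorphism of
$\TT^{2j}$, so it preserves the Haar measure. It follows that the class is
also stable under integration over some of the variables.

\begin{lemma} \label{l.ferro}
The functions $\theta \mapsto e^{g \cos \theta}$, $g \geq 0$, and $p_s$,
$s>0$, are ferromagnetic.
\end{lemma}
\begin{proof}
In the first case the kernel is $e^{2g \cos a \cos b}$. In the second case
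we put $r = n+n'$ and $r' = n-n'$ and obtain the absolutely convergent
series
\be
p_s(a-b) \, p_s(a+b) = \sum_{r \equiv r' \bmod 2}
e^{-s\varepsilon(n) - s\varepsilon(n')} \, e^{i r \cdot a} \,
e^{-i r' \cdot b} \, .
\ee
It suffices to show that the coefficients form a positive semidefinite
matrix in $r,r'$ on each residue class modulo $2$. Now
$\varepsilon(n) = \lim_{\sigma \searrow 0} \sigma^{-1}
\int (1 - \cos n\cdot\varphi) \, p_\sigma(\varphi) \, d\varphi$.
Hence the coefficients are limits of positive multiples of
\be
\exp \Big( \frac{2s}{\sigma} \int_{[0,2\pi)^K} \!
\cos(r \cdot \varphi/2) \cos(r' \cdot \varphi/2) \,
p_\sigma(\varphi) \, d\varphi \Big) \, ,
\ee
and these matrices are positive semidefinite.
\end{proof}

Consider now a weight $W(\theta) = \prod_f w_f(\theta_f)$ on $\TT^j$. Here
the finitely many factors $w_f$ are ferromagnetic, and $\theta_f$ is a
subfamily of the variables. For $m \in \ZZ^j$, let $\langle m \rangle$ be
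the expectation value of $e^{i m \cdot \theta}$ in the probability measure
proportional to $W$. Given arbitrary shifts $\zeta = (\zeta_f)$, one for
each factor, let $\langle m \rangle^\zeta$ be the expectation value for the
weight $W^\zeta(\theta) \doteq \prod_f w_f(\theta_f - \zeta_f)$.

\medskip
The first part of the next lemma is due to Ginibre \cite{Gi}. The second
part was found for Gaussian weights by Regev and Stephens-Davidowitz
\cite{ReSD}, and the third is the inequality of Messager, Miracle-Sol\'e
and Pfister \cite{MeMiPf}. We include the proofs for the present class of
weights.

\begin{lemma} \label{l.ineq}
Let $m, m', r \in \ZZ^j$.
\begin{itemize}
\item[(i)] One has $\langle m \rangle \geq 0$. This quantity does not
decrease if $W$ is multiplied by $e^{g \cos r\cdot\theta}$, $g \geq 0$.
\item[(ii)] $\langle m \rangle^2 \langle m' \rangle^2 \leq
\langle m+m' \rangle \langle m-m' \rangle$.
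\item[(iii)] $|\langle m \rangle^\zeta| \leq \langle m \rangle$ for all
$\zeta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k(a,b) = W(a-b)W(a+b)/(\int W)^2$ and
$B(r,r') = \iint k(a,b) \, e^{i r\cdot a} e^{-i r'\cdot b} \, da \, db$.
The matrix $B$ is positive semidefinite. By the invariance of the Haar
measure, $B(m+m',m-m') = \langle m \rangle \langle m' \rangle$. In
particular $B(m,m) = \langle m \rangle \geq 0$, and (ii) is the
Cauchy-Schwarz inequality for $B$.

For the remaining statements we use, for $\phi \in \RR$, the positive
semidefinite kernel
\be \label{e.sin}
\cos m\cdot(a-b) - \cos\big(m\cdot(a+b) - \phi\big)
= 2 \sin(m\cdot a - \phi/2) \sin(m\cdot b - \phi/2) \, .
\ee
The kernel $W(a-b) W^\zeta(a+b)$ is positive semidefinite as well, since
its factors are obtained from $w_f(a_f-b_f) \, w_f(a_f+b_f)$ by shifting
both $a_f$ and $b_f$ by $-\zeta_f/2$. The product of the two kernels has a
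non-negative integral. This means that
$\langle m \rangle \geq \mathrm{Re} \, e^{-i\phi} \langle m \rangle^\zeta$
for all $\phi$, proving (iii). The monotonicity in (i) follows in the same
way from \eqref{e.sin} with $\phi = 0$ and the positive semidefinite kernel
$e^{g \cos r\cdot(a-b)} \, W(a-b) \, W(a+b)$.
\end{proof}

By Lemma~\ref{l.ferro}, the Trotter approximations of the Gibbs states are
of the form just considered. Proceeding to the limit, we obtain
$0 \leq G_q \leq 1$ and $G_{-q} = G_q$, as well as
\be \label{e.group}
G_{q+q'}(x,y) \geq G_q(x,y)^2 \, G_{q'}(x,y)^2 \, ,
\quad 0 < \beta \leq \infty \, .
\ee
This proves the following fact.

\begin{proposition} \label{p.group}
For all values of the parameters, the condensed charges form a subgroup of
$\ZZ^K$.
\end{proposition}

\section{Absence of condensation}

\subsection{Charges outside the group}

\noindent
We prove part (i) of the theorem by a random cluster argument in the manner
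of Edwards and Sokal \cite{EdSo}. Since $u$ may be arbitrarily small, the
phases can have very long memory in time. We therefore only randomize them
along the closed subgroup
\be
L^\perp \doteq \{ \nu \in \TT^K : e^{i q\cdot\nu} = 1
\ \text{for all} \ q \in L \} \, ,
\ee
whose dual group is $\ZZ^K/L$.

\medskip
Let $\Delta \doteq 4(2+4d)$ and $\eta \doteq 1/(2e\Delta)$. By properties
(a) and (c) there is a constant $A_0 \geq 1$ such that the sum of
$e^{-A_0 V(n)}$ over the non-zero classes $n \in \ZZ^K/L$ is at most
$\eta/2$. For $A_0/U \leq \beta < \infty$ we divide the time circle into
intervals of equal length $\tau \in [A_0/U, 2A_0/U]$. We choose $t/U$ so
small that $2Kt\tau \leq \eta$.

\medskip
The density $p_\tau$ is the convolution of a heat kernel on $\TT^K$ with
the measure on $L^\perp$ which has the Fourier coefficients
$e^{-\tau U V(n)}$. The density of the latter measure lies between
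$1-\eta/2$ and $1+\eta/2$. Let $\overline{p}$ be the convolution of the same
heat kernel with the Haar measure of $L^\perp$. It is invariant under
$L^\perp$, and
\be
(1-\eta/2) \, \overline{p} \leq p_\tau \leq (1+\eta/2) \, \overline{p} \, .
\ee

\medskip
We regard the points $(x,k)$, at the times $k\tau$, as vertices. The
Feynman-Kac measure is then, up to normalization, a product of three kinds
of factors. Each time segment of a site contributes $p_\tau$, evaluated at
the difference of the phases at its ends. It also contributes the
probability measure of the bridge between these phases. Each bond and time
interval contributes the factor
\be
F = \exp \Big( t \int ds \sum_\alpha
\big(1 + \cos(\theta_{x\alpha}(s) - \theta_{y\alpha}(s))\big) \Big)
\in [1, e^{\eta}] \, .
\ee
Given the paths, we independently declare each segment to be \textit{open}
with probability $1 - (1-\eta/2)\,\overline{p}/p_\tau$, and each pair of a
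bond and an interval with probability $1 - 1/F$. Both probabilities are at
most $\eta$. An open segment connects its end points. An open bond connects
the vertices at the ends of its two segments.

\medskip
Now condition on the set of open objects. A closed bond has weight $1$. For
a closed segment which does not belong to an open bond, the bridge
integrates to $1$. What remains of it is the factor
$(1-\eta/2)\,\overline{p}$, which is invariant under a shift of either end
point by $\nu \in L^\perp$. Every other factor is attached to a single
cluster and is invariant under a common shift of its arguments. So the
conditional distribution of the phases at the vertices is invariant under
the shift of any one cluster by $\nu \in L^\perp$.

\medskip
If $q \notin L$, there is some $\nu \in L^\perp$ with
$e^{i q\cdot\nu} \neq 1$. Hence the conditional expectation of
$e^{i q\cdot(\theta_x(0) - \theta_y(0))}$ vanishes unless $(x,0)$ and
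$(y,0)$ are connected. A connection requires a chain of at least $|x-y|$
distinct open objects, consecutive ones sharing a vertex. Each object has
at most four vertices, and each vertex belongs to at most $2+4d$ objects.
Therefore, for $x \neq y$,
\be
G_q(x,y) \leq \sum_{j \geq |x-y|} (\Delta \eta)^j
\leq 2 \, (2e)^{-|x-y|} \leq e^{-|x-y|} \, .
\ee
The bound persists in the limit of large $\beta$. This proves part (i).

\subsection{The insulating phase}

\noindent
Part (iii) is an application of the following theorem of Yarotsky
\cite[Thm.~1]{Yar}, in which the single site spaces may be infinite
dimensional. Consider on periodic cubes a translation invariant Hamiltonian
$\sum_x (h_x + \phi_x)$, where $h_x$ and $\phi_x$ act in $x + \Lambda_0$
for a fixed finite set $\Lambda_0$. Let $h_x$ be diagonal in a product
basis. Assume that its kernel in the Hilbert space of $x + \Lambda_0$ is
spanned by the product of a fixed single site vector, and that the rest of
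its spectrum lies in $[1,\infty)$. Then there are $\alpha_0, \beta_0 > 0$,
depending only on $d$ and $\Lambda_0$, with the following property. If
\be \label{e.yar}
|\langle \Psi, \phi_x \Psi \rangle| \leq
\alpha_0 \| h_x^{1/2} \Psi \|^2 + \beta_0 \| \Psi \|^2
\ee
on the form domain of $h_x$, then the ground states are unique and have a
gap which is uniform in the volume. They also converge to an infinite
volume state with exponentially decaying truncated correlations.

\medskip
We apply this result to $(d+1)H/u$. Let $\Lambda_0$ consist of the origin
and the $d$ unit vectors, and let
$h_x = u^{-1} \sum_{y \in x+\Lambda_0} \varepsilon(n_y)$. Let $\phi_x$ be
$(d+1)/u$ times the tunnelling terms of the $d$ bonds in $x + \Lambda_0$
which contain $x$. We denote by $\Pi_x$ the projection onto $n_x \in L$.
Since no $\delta_\alpha$ belongs to $L$, one has $\Pi_x \phi_x \Pi_x = 0$.
Moreover, $1 - \Pi_x \leq (u/U) \, h_x$ by property (a). Thus
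\be
|\langle \Psi, \phi_x \Psi \rangle|
\leq 2 \| \phi_x \| \, \| (1-\Pi_x) \Psi \| \, \| \Psi \|
\leq 2 d(d+1) K \, \frac{t}{\sqrt{uU}} \,
\| h_x^{1/2} \Psi \| \, \| \Psi \| \, .
\ee
This implies \eqref{e.yar} if $u \geq C t^2/U$. The ground states are gauge
invariant, so $\omega_\infty(e^{i q\cdot\theta_x}) = 0$ for $q \neq 0$.
Hence $G_q$ decays in the infinite volume state, and part (iii) follows.

\section{Presence of condensation}

\noindent
We turn to part (ii) and assume that $L \neq \{0\}$ and $Kt \leq U$. It is
convenient to introduce the energies
\be
J \doteq U (t/U)^\kappa \, , \qquad D \doteq U (t/U)^\iota \, .
\ee
They satisfy $J \leq D \leq U$ and $\Theta = J^2/D$.

\subsection{Two sites}

\noindent
The Hamiltonian of a single bond is
$H_2 = \varepsilon(n_1) + \varepsilon(n_2)
- t \sum_\alpha \cos(\theta_{1\alpha} - \theta_{2\alpha})$,
where the indices $1,2$ now label the two sites. The relative phase
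$\theta = \theta_1 - \theta_2$ is governed by the operator
\be
h = h_0 + 2u|n|^2 \, , \qquad
h_0 \doteq 2U V(n) - t \sum_\alpha \cos \theta_\alpha
\ee
on $L^2(\TT^K)$. The first lemma shows that single particle tunnelling
creates a potential of strength $J$ for the composite phases.

\begin{lemma} \label{l.spec}
There is a number $E_0$ such that
\be \label{e.lock}
h \geq E_0 + cJ \, (1 - \cos q\cdot\theta) \, , \quad q \in \cG \, ,
\ee
and such that, for all $T>0$ and $R \geq 1$,
\be \label{e.Z}
\langle 1, e^{-Th} \, 1 \rangle \geq (2R+1)^{-K}
\exp\big( -T (E_0 + C D R^{-2} + 2KuR^2) \big) \, .
\ee
Here $1$ is the constant function on $\TT^K$.
\end{lemma}
\begin{proof}
In the charge representation,
$h_0 f(n) = 2UV(n) f(n) - (t/2) \sum_{\alpha,\pm} f(n \pm \delta_\alpha)$.
We first let this operator act on the $L$-periodic functions, that is, on
$\ell^2(\ZZ^K/L)$. Let $E_0$ be the bottom of its spectrum there. Testing
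with $1_L$ gives $-Kt \leq E_0 \leq 0$. The operator is a rank one
perturbation of an operator bounded below by $2U - Kt > 0$. So $E_0$ is an
eigenvalue, and it has a strictly positive normalized eigenfunction $\psi$.

Let $\psi'$ be the restriction of $\psi$ to the non-zero classes, and let
\be
b \doteq t \sum_\alpha \sum_{n \in \ZZ^K/L} \psi(n) \psi(n+\delta_\alpha)
\leq Kt \, .
\ee
Then $2U \|\psi'\|^2 \leq E_0 + b \leq b$, which implies
$\psi(0)^2 \geq 1/2$. If $\iota = 2$, every term of $b$ contains a factor
$\psi'$. Hence $b \leq 2Kt \|\psi'\|$, and consequently
$b \leq 2K^2t^2/U$. In both cases
\be \label{e.b}
b \leq C D \, .
\ee

We now regard $\psi$ as a periodic function on $\ZZ^K$. For finitely
supported $f = \psi g$, the eigenvalue equation gives
\be \label{e.Q}
\cQ(f) \doteq \langle f, (h_0 - E_0) f \rangle
= \frac{t}{2} \sum_\alpha \sum_{n \in \ZZ^K}
\psi(n) \psi(n+\delta_\alpha) \, |g(n+\delta_\alpha) - g(n)|^2 \, .
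\ee
Such functions $f$ form a core for $h$.

\medskip
Let $q \in \cG$ and choose a nearest neighbor path
$0 = m_0, m_1, \dots, m_l = q$ in $\ZZ^K$ with $l = |q|_1 \leq \kappa$. The
eigenvalue equation yields
\be
\big(2UV(m_i) + Kt\big) \, \psi(m_i) \geq (t/2) \, \psi(m_{i \pm 1}) \, ,
\ee
so $\psi(m_i) \geq c \, (t/U) \, \psi(m_{i\pm1})$. We iterate this bound
from both ends of the path and use $\psi(q) = \psi(0)$. It gives
\be \label{e.cond}
(t/2) \, \psi(m_i) \psi(m_{i+1}) \geq c \, t \, (t/U)^{l-1} \geq cJ \, ,
\quad 0 \leq i < l \, .
\ee
Put $f'(n) \doteq f(n+q) - f(n)$. For $n \in L$ one has
$|f'(n)| \leq |g(n+q) - g(n)|$, and we estimate this difference along the
path translated by $n$. Each edge of $\ZZ^K$ belongs to at most $\kappa$ of
these translates. So \eqref{e.Q}, \eqref{e.cond} and the Cauchy-Schwarz
inequality give
\be \label{e.on}
\sum_{n \in L} |f'(n)|^2 \leq C \, \cQ(f)/J \, .
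\ee
On the other hand, $\cQ$ is non-negative and invariant under the
translation by $q$. Together with $E_0 \leq 0$ this implies
\be \label{e.off}
4 \cQ(f) \geq \cQ(f') \geq 2U \sum_{n \notin L} |f'(n)|^2
- U \| f' \|^2 \, .
\ee
Combining \eqref{e.on} and \eqref{e.off}, we get
$\|f'\|^2 \leq C\cQ(f)/J + 2\cQ(f)/U + \|f'\|^2/2$, whence
$\|f'\|^2 \leq C \cQ(f)/J$. Since
$\|f'\|^2 = 2 \langle f, (1 - \cos q\cdot\theta) f \rangle$ and
$h \geq h_0$, relation \eqref{e.lock} follows.

\medskip
For the proof of \eqref{e.Z} we take $g(n) = (1 - |n|_\infty/R)_+$. Let
$N$ be the number of points $n \in L$ with $|n|_\infty \leq R/2$. Then
$\|f\|^2 \geq N/8$. The increments of $g$ are at most $1/R$, and they
vanish outside the cube $|n|_\infty \leq 2R$. This cube is covered by $8^K$
cubes of side $R/2$, each of which contains at most $N$ points of any given
class modulo $L$. Hence $\cQ(f) \leq 8^K N b/(2R^2)$, and by \eqref{e.b}
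\be
\langle f, h f \rangle / \|f\|^2 \leq E_0 + C D R^{-2} + 2KuR^2 \, .
\ee
The function $\chi(\theta) = \sum_n f(n) e^{i n\cdot\theta}$ has at most
$(2R+1)^K$ non-zero Fourier coefficients. Thus
$\|\chi\|_\infty^2 \leq (2R+1)^K \|f\|^2$. Since $e^{-Th}$ has a positive
kernel on $\TT^K$, one has
$\langle 1, e^{-Th} 1 \rangle \geq
\langle \chi, e^{-Th} \chi \rangle / \|\chi\|_\infty^2$.
Jensen's inequality for the spectral measure of $\chi$ completes the proof.
\end{proof}

Let $\Gamma_T$ be the integral kernel of $e^{-TH_2}$. It is a function of
four points of $\TT^K$, namely the initial and final phases of the two
sites. It is a limit of integrals of products of the weights in
Lemma~\ref{l.ferro}, so it is ferromagnetic. Let
$\xi = (\xi_1, \dots, \xi_4)$ be a random element of $(\TT^K)^4$ with a
density proportional to $\Gamma_T$. We show next that, for suitable $T$,
its four components have almost the same composite phases.

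\begin{lemma} \label{l.noise}
For every $\lambda < 1$ there is some $A \geq 1$, depending only on
$\lambda, d, K, L, V$, with the following property. If
$u \leq \Theta/A^3$ and $A^2 \leq T\Theta \leq 2A^2$, then
\be
\EE \, e^{i q\cdot(\xi_i - \xi_j)} \geq \lambda \, , \quad
q \in \cG \, , \ 1 \leq i,j \leq 4 \, .
\ee
\end{lemma}
\begin{proof}
The expectation values are real since $\Gamma_T$ is even. We realize $\xi$
as the end points of the Feynman-Kac process $(\theta_1(s),\theta_2(s))$,
$0 \leq s \leq T$, with free boundary conditions in time. Its normalization
is $Z = \langle 1, e^{-TH_2} 1 \rangle = \langle 1, e^{-Th} 1 \rangle$.

We first consider the dependence on time. Since $V$ is $L$-periodic, one
has
$e^{-iq\cdot\theta_1} H_2 \, e^{iq\cdot\theta_1}
= H_2 + u(|q|^2 + 2 q\cdot n_1)$. Therefore
\be
\EE \, e^{i q\cdot(\theta_1(s) - \theta_1(0))}
= Z^{-1} \big\langle 1, \, e^{-s(H_2 + u|q|^2 + 2u \, q\cdot n_1)} \,
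e^{-(T-s)H_2} \, 1 \big\rangle \, .
\ee
We expand both exponentials in powers of $t$ in the charge representation.
The terms of $Z$ are non-negative and define a probability measure on
charge paths, which is invariant under $(n_1,n_2) \mapsto (-n_1,-n_2)$. The
right hand side is $e^{-us|q|^2}$ times the mean of
$\exp(-2u \int_0^s q\cdot n_1)$ in this measure. By symmetry the
exponential may be replaced by the hyperbolic cosine. Hence
\be \label{e.time}
\EE \, \big|e^{i q\cdot\theta_1(s)} - e^{i q\cdot\theta_1(0)}\big|^2
\leq 2uT|q|^2 \leq C/A \, , \quad 0 \leq s \leq T \, .
\ee
The same bound holds for the second site.

Next, let $Y = \int_0^T (1 - \cos q\cdot\theta(s)) \, ds$, where
$\theta = \theta_1 - \theta_2$. With the constant $c$ of \eqref{e.lock},
Jensen's inequality and the Feynman-Kac formula give
\be
cJ \, \EE \, Y \leq \ln \EE \, e^{cJY}
= \ln \big( Z^{-1} \langle 1,
e^{-T(h - cJ(1-\cos q\cdot\theta))} 1 \rangle \big)
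\leq -TE_0 - \ln Z \, .
\ee
We insert \eqref{e.Z} with $R^2 = AD/J = AJ/\Theta \geq 1$. Then
$JT \geq AR^2$, and we obtain
\be
\frac{\EE \, Y}{T} \leq C \Big( \frac{\ln(2R+1)}{JT} + \frac{D}{JR^2}
+ \frac{uR^2}{J} \Big) \leq \frac{C}{A} \, .
\ee
So there is some $s \in [0,T]$ for which
$\EE \, |e^{i q\cdot\theta_1(s)} - e^{i q\cdot\theta_2(s)}|^2 \leq C/A$.
By \eqref{e.time} and the triangle inequality,
$\EE \, |e^{i q\cdot\xi_i} - e^{i q\cdot\xi_j}|^2 \leq C/A$ for all $i,j$.
The statement follows for large $A$.
\end{proof}

\subsection{Reduction to a reconstruction problem}

\noindent
We fix $q \in \cG$ and a number $\lambda \in (0,1)$, which will be chosen
close to $1$. Let $A$ be as in Lemma~\ref{l.noise} and let
$u \leq \Theta/A^3$. Every finite $\beta \geq 2dA^2/\Theta$ can be written
as $\beta = 2dMT$, with an integer $M \geq 1$ and
$A^2 \leq T\Theta \leq 2A^2$.

\medskip
The bonds of $\Lambda$ split into $2d$ perfect matchings, according to
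their direction and parity. We divide the time circle into $2dM$ intervals
of length $T$ and assign the matchings to them in cyclic order. During each
interval we switch off the tunnelling on all bonds outside its matching. By
Lemma~\ref{l.ineq}(i), applied to the Trotter approximations, this does not
increase $G_q(x,y)$.

\medskip
The result is a classical system with variables $\theta_v \in \TT^K$ at the
vertices $v = (x,k) \in \Lambda \times \ZZ/2dM\ZZ$. Its weight is
$\prod_f \Gamma_T(\theta_f)$. Each \textit{cell} $f$ consists of the four
vertices $(x,k)$, $(y,k)$, $(x,k+1)$, $(y,k+1)$, where
$\langle xy \rangle$ belongs to the matching of the $k$-th interval.
Denoting its two-point function by $G'$, we have
\be \label{e.GG}
G_q(x,y) \geq G'(x,y) \, .
\ee

\medskip
We now follow the method of Garban and Spencer \cite{GaSp}. Let the
variables $\theta_v$ be independent and uniformly distributed. Let
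$\xi_f$ be copies of $\xi$, one for each cell, which are independent of
each other and of $\theta$. We put $\zeta_f = \theta_f - \xi_f$. The
conditional density of $\theta$, given $\zeta$, is proportional to
$\prod_f \Gamma_T(\theta_f - \zeta_f)$. So Lemma~\ref{l.ineq}(iii) applies
to the conditional expectations. For any bounded function $X$ of $\zeta$ it
yields
\be \label{e.est}
\big| \EE \, X e^{-i q\cdot(\theta_{(x,0)} - \theta_{(y,0)})} \big|
\leq G'(x,y) \, \EE |X| \leq G'(x,y) \, (\EE |X|^2)^{1/2} \, .
\ee

\medskip
A \textit{route} $\pi$ is a sequence of vertices
$(x,0) = v_0, \dots, v_m = (y,0)$ together with distinct cells
$f_1, \dots, f_m$ such that $v_{i-1}, v_i \in f_i$. We assign to it the
function
\be
X_\pi \doteq \prod_{i=1}^m \lambda_i^{-1} \,
e^{i q\cdot(\zeta_{f_i}(v_{i-1}) - \zeta_{f_i}(v_i))} \, , \qquad
\lambda_i \doteq \EE \,
e^{i q\cdot(\xi_{f_i}(v_{i-1}) - \xi_{f_i}(v_i))} \geq \lambda \, .
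\ee
The contributions of $\theta$ telescope. Hence
$X_\pi \, e^{-i q\cdot(\theta_{v_0} - \theta_{v_m})}$ is a product of
independent variables with mean $1$, one for each cell of the route. If two
routes $\pi, \pi'$ have $|\pi \cap \pi'|$ cells in common, it follows that
$|\EE \, X_\pi \overline{X_{\pi'}}| \leq \lambda^{-2|\pi \cap \pi'|}$. We
take for $X$ the average of $X_\pi$ over any probability distribution of
routes. The left hand side of \eqref{e.est} is then equal to $1$, and we
arrive at
\be \label{e.routes}
G_q(x,y) \geq \big( \EE \, \lambda^{-2|\pi \cap \pi'|} \big)^{-1/2} \, ,
\ee
where $\pi$ and $\pi'$ are independent random routes with that
distribution.

\subsection{Long range order}

\noindent
It remains to find random routes which rarely meet. They are obtained from
the following fact, which is proved in the appendix.

\begin{lemma} \label{l.paths}
There are a random sequence $S_j \in \ZZ^2$, $j \geq 0$, with $S_0 = 0$ and
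$|S_{j+1} - S_j|_\infty \leq 1$, and a constant $B$ with the following
property. Let $S'$ be an independent copy of $S$, and let $I$ be the number
of $j \geq 0$ with $|S_j - S'_j|_\infty \leq 5$. Then
$\EE \, (1+\rho)^I \leq (1 - \rho B)^{-1}$ for $0 \leq \rho < 1/B$.
\end{lemma}

Let $x$ and $y$ lie on a line parallel to a coordinate axis, at distance
$r$ with $1 \leq r \leq \ell$. We choose coordinates such that $x=0$ and
$y = (r,0,\dots,0)$. The points $z \in \ZZ^3$ with $0 \leq z_1 \leq r$ and
$|z_2|, |z_3| \leq r/2$ are identified with vertices by
\be
v(z) \doteq
\begin{cases}
\big((z_1,z_2,z_3,0,\dots,0), \, 0\big) & \text{if } d \geq 3 \, , \\
\big((z_1,z_2), \, 2d z_3\big) & \text{if } d = 2 \, .
\end{cases}
\ee
In the second case we assume $M > \ell$. This is no restriction, because
for $d=2$ we are only concerned with the limit of large $\beta$ at fixed
$\Lambda$.

\medskip
Let $\Phi(z)$ be the set of the $2d$ cells which contain the site of $v(z)$
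during the $2d$ intervals following the time of $v(z)$. This set is
connected. If $z$ and $z'$ are nearest neighbors, $\Phi(z)$ and $\Phi(z')$
have a cell or a vertex in common. Conversely, they can have a cell in
common only if $|z-z'|_1 \leq 1$, since the coordinates of $z$ and $z'$
differ by at most $\ell$.

\medskip
Put $z(j) = (j, S_{\min(j,r-j)})$ for $0 \leq j \leq r$. The $j$-th
\textit{step} joins $z(j)$ to $z(j+1)$ by changing one coordinate after the
other, so it visits at most four points. The union of the sets $\Phi(z)$
over all visited points connects $(x,0)$ with $(y,0)$. A shortest chain of
cells within this union uses no cell twice. Selecting one by a fixed rule,
we obtain a random route $\pi$.

\medskip
Let $\pi'$ be the route obtained from $S'$. Suppose that a cell of the
$j$-th step for $S$ also belongs to the $j'$-th step for $S'$. Then
$|j-j'| \leq 2$, and the last two coordinates of $z(j)$ and $z'(j')$ differ
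by at most $3$. Hence $|S_i - S'_i|_\infty \leq 5$ for $i = \min(j,r-j)$.
Each $i$ corresponds to at most two values of $j$, and each step involves
at most $8d$ cells. Thus $|\pi \cap \pi'| \leq 16 d I$. For $\lambda$ close
to $1$, relation \eqref{e.routes} and Lemma~\ref{l.paths} give
\be
G_q(x,y) \geq \big(1 - B(\lambda^{-32d} - 1)\big)^{1/2} \, .
\ee
We fix $\lambda$ such that the right hand side is at least $1 - 1/(2d^2)$.
This choice depends only on $d$. The bound is uniform in $\Lambda$ and
$\beta$, so it also holds for the ground state.

\medskip
Finally, $(2 - 2G_q(x,y))^{1/2}$ is the norm of
$e^{i q\cdot\theta_x} - e^{i q\cdot\theta_y}$ in the state $\omega_\beta$.
So it satisfies the triangle inequality. Any two sites are joined by at
most $d$ segments of the kind just considered. Hence $G_q(x,y) \geq 1/2$
for all $x,y$ and all $q \in \cG$. Since $\cG$ generates $L$,
Proposition~\ref{p.group} shows that every $q \in L$ is condensed. This
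completes the proof of Theorem~\ref{t.main}. \qed

\section{Conclusions}

\noindent
We have shown that single particle tunnelling, combined with on-site
interactions, can condense any prescribed group of composites and nothing
else. In particular, a system can be ordered although its density matrices
for all charges up to a given size decay exponentially. For composites
consisting of two constituents, the ordered and the insulating regimes were
established on the two sides of the same scale $t^2/U$. This confirms the
superexchange picture up to constant factors.

\medskip
The many-body problem entered the proof of order only through correlation
inequalities. All quantitative information came from two sites, where it
was contained in the operator inequality \eqref{e.lock} and the variational
bound \eqref{e.Z}. So no effective Hamiltonian for the composites had to be
constructed.

\medskip
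Several questions are not answered here. We have no information on the
nature of the transition between the two regimes. For $\kappa > 2$ the
scale $\Theta$ is sufficient for condensation, but we do not claim that it
is optimal. Most importantly, the correlation inequalities rely on the
symmetry of the rotor models between particles and holes. It is only
approximate in the Bose-Hubbard model at finite filling, and that model is
not covered by our results.

\appendix

\section*{Appendix}

\noindent
We prove Lemma~\ref{l.paths}. Random paths with this type of intersection
property were discovered by Benjamini, Pemantle and Peres \cite{BePePe}.
The construction by a superposition of random velocities goes back to
H\"aggstr\"om and Mossel \cite{HaMo}.

\medskip
The two components of $S$ are independent copies of the following sequence.
Let $\sigma_{i,m}$, $i,m \geq 0$, be independent and uniformly distributed
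on $[-1,1]$. We put $a = 1 - 2^{-1/4}$ and
\be
s_j \doteq \Big\lfloor \sum_{0 \leq j' < j} \ \sum_{i \geq 0}
a \, 2^{-i/4} \, \sigma_{i, \lfloor j'/2^i \rfloor} \Big\rfloor \, .
\tag{A.1}
\ee
The inner sum has modulus at most $1$, so $|s_{j+1} - s_j| \leq 1$. The
values $s_0, \dots, s_j$ depend only on the variables $\sigma_{i,m}$ with
$m2^i < j$.

\medskip
Given $k \geq 2$, choose $i$ such that $2^{i+1} \leq k < 2^{i+2}$. The
interval $[j,j+k)$ then contains an interval $[m2^i,(m+1)2^i)$. The variable
$\sigma_{i,m}$ does not affect $s_0, \dots, s_j$. It enters the double sum
defining $s_{j+k}$ with the coefficient $a \, 2^{3i/4} \geq a (k/4)^{3/4}$.
Conditioned on all other variables, the probability that $s_{j+k}$ lies in
a given set of eleven consecutive integers is therefore at most
$C k^{-3/4}$.

\medskip
We apply this bound to both components of $S$. Conditioned on $S'$ and on
$S_0, \dots, S_j$, the probability of $|S_{j+k} - S'_{j+k}|_\infty \leq 5$
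is at most $b_k \doteq C k^{-3/2}$. We put $b_0 = b_1 = 1$ and
$B \doteq \sum_k b_k < \infty$. By successive conditioning, the probability
that $S$ and $S'$ are that close at each of the times $j_1 < \dots < j_m$
is at most $b_{j_1} b_{j_2-j_1} \cdots b_{j_m - j_{m-1}}$. Summing over
these times gives $\EE \binom{I}{m} \leq B^m$. Hence
\be
\EE \, (1+\rho)^I = \sum_{m \geq 0} \rho^m \, \EE \binom{I}{m}
\leq (1 - \rho B)^{-1} \, , \tag{A.2}
\ee
as stated.

\end{document}
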